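\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\alt}{\mathrm{alt}}
\newcommand{\nalt}{\textup{n-alt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hr}{\widetilde{H}}

\title[Alternating cochains by truncated averaging]{Alternating cochains on Furstenberg boundaries by truncated averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Refining a theorem of Monod, Bucher and Savini computed the alternating and the non-alternating measurable cohomology of a semisimple Lie group acting on its Furstenberg boundary. We give a short proof of their two theorems. It rests on one elementary lemma, which produces invariant primitives of non-integrable cocycles by truncated averaging. No spectral sequence and no cohomology with coefficients in Polish modules is needed, and the non-alternating isomorphism is given by a two-term formula.
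\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected semisimple Lie group with finite center and $P=MAN$ is a minimal parabolic subgroup. Here $A=\exp\mathfrak a$ is a maximal split torus and $M$ is its centralizer in a maximal compact subgroup $K$ with $G=NAK$. We write $L^0$ for real measurable functions modulo null sets. With the homogeneous differential, the cocomplexes
$$L^0(G^{*+1})^G\qquad\text{and}\qquad L^0((G/P)^{*+1})^G$$
define the \emph{measurable cohomology} groups $H^*_m(G)$ and $H^*_m(G\curvearrowright G/P)$. Pulling back along $G\to G/P$ gives the \emph{evaluation map}
$$ev:H^*_m(G\curvearrowright G/P)\longrightarrow H^*_m(G).$$
Let $w_0\in N_K(A)$ represent the longest element of the Weyl group. It acts on $H^*_m(A)$ by conjugation, and the fixed classes govern the kernel of $ev$.

\begin{thm}[{Monod \cite[Theorem B]{Monod}, as amended in \cite{BSalt}}]\label{thm monod}
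The map $ev$ is onto. In each degree $p\geq3$, its kernel is an extension of $H^{p-1}_m(A)^{w_0}$ by $H^{p-2}_m(A)^{w_0}$.
\end{thm}

The signed average over all permutations of the variables is an idempotent that commutes with the differential. Its image and its kernel consist of the \emph{alternating} and the \emph{non-alternating} cochains respectively, so that
$$H^*_m(G\curvearrowright G/P)=H^*_{m,\alt}(G\curvearrowright G/P)\oplus H^*_{m,\nalt}(G\curvearrowright G/P).$$
Bucher and Savini determined both summands.

\begin{thm}[{\cite[Theorem 2]{BSalt}}]\label{thm nalt}
The group $H^p_{m,\nalt}(G\curvearrowright G/P)$ vanishes for $p\leq2$ and is isomorphic to $H^{p-2}_m(A)^{w_0}$ for $p\geq3$.
\end{thm}

\begin{thm}[{\cite[Theorem 3]{BSalt}}]\label{thm alt}
For every $p\geq2$, the evaluation map fits into an exact sequence
$$0\longrightarrow H^{p-1}_m(A)^{w_0}\longrightarrow H^p_{m,\alt}(G\curvearrowright G/P)\xrightarrow{\ ev\ }H^p_m(G)\longrightarrow0.$$
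\end{thm}

Since $H^*_m(A)\cong\bigwedge^*\mathfrak a^*$, this has the following consequence.

\begin{cor}[{\cite[Corollary 4]{BSalt}}]
If $w_0$ acts on $\mathfrak a$ as $-1$, then $ev$ is an isomorphism from $H^p_{m,\alt}(G\curvearrowright G/P)$ to $H^p_m(G)$ for all even $p$.
\end{cor}

The purpose of this paper is to give a simpler proof of Theorems \ref{thm nalt} and \ref{thm alt}. Theorem \ref{thm monod} is not used, and is recovered at the end. We also find that the isomorphism of Theorem \ref{thm nalt} sends a cocycle $c$ to the class of the $MA$-invariant cocycle
\begin{equation}\label{eq sigma}
\begin{split}
\Sigma c\,(g_0,\dots,g_{p-2})={}&c(g_0P,\dots,g_{p-2}P,\,P,\,w_0P)\\
&+c(g_0P,\dots,g_{p-2}P,\,w_0P,\,P).
\end{split}
\end{equation}
This makes sense for invariant function classes because the orbit of $(P,w_0P)$ has full measure; see \eqref{eq induction} below.

The main obstacle in this subject is that measurable cocycles cannot be integrated. The proof in \cite{BSalt}, together with the propositions of \cite{Monod} on which it relies, gets around this with Moore's cohomology theory for Polish modules. It decomposes $(G/P)^q$ into orbit types by the Glimm--Effros theorem, and treats each type by induction of modules and the theorem of Austin and Moore \cite{AM}. It uses Hochschild--Serre spectral sequences for $P$ and $MA$, and then the spectral sequences of two bicomplexes.

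We integrate anyway, but only over the set where the cocycle is not too large. This gives a primitive up to an error half as large as a suitable weight, and a geometric series removes the error (Lemma \ref{lem key}). This one lemma gives both vanishing results for the bicomplex and computes the cohomology of $MA$. Theorem \ref{thm nalt} then needs only the Iwasawa and Bruhat decompositions. Theorem \ref{thm alt} needs in addition two long exact sequences, van Est's theorem, and the equality of measurable and continuous real cohomology for $P$ and $A$. The last fact is due to Austin and Moore. So that no difficulty is left inside a citation, we derive it from the same lemma in Section \ref{sec AM}.

Several ingredients come from earlier work. The bicomplex is Monod's, with one row added, and its splitting by alternation is from \cite{BSalt}. Equivariant barycenters of generic triples were constructed in \cite{BSproj} and used to contract \emph{continuous} cochains in \cite{BScont}; Proposition \ref{prop triples} is a crude version of that construction. The idea of bounding a measurable cocycle in order to average it goes back to \cite{AM}, where it is carried out by dimension shifting. The recursive definition of our weight is reminiscent of the fat faces of Evra and Kaufman \cite{EK}.

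\section{An explicit non-alternating class}

Formula \eqref{eq sigma} lets one test a cocycle directly. We illustrate this on the example that motivated \cite{BSalt}, whose nontriviality was obtained in \cite{BSexp} by following the spectral sequence. This section is not used later.

\begin{exm}
Let $G=\mathrm{Isom}^+(\mathbb H^n)\times\mathrm{Isom}^+(\mathbb H^m)$. In the upper half space models, the points $P$ and $w_0P$ are $\xi=(\infty,\infty)$ and $\eta=(0,0)$. For four points of $G/P$, let $\ell(x_0,\dots,x_3)\in\R^2$ be obtained by computing
$$\log\frac{\|x_2-x_0\|\,\|x_3-x_1\|}{\|x_2-x_1\|\,\|x_3-x_0\|}$$
in each factor. By \cite[Section 2]{BSalt},
$$c(x_0,\dots,x_4)=\det\big(\ell(x_0,\dots,x_3),\ell(x_1,\dots,x_4)\big)$$
is a non-alternating cocycle. Let $t_i\in\R^2\cong A$ be obtained by computing $\log\|x_i\|$ in each factor. Then
\begin{gather*}
\ell(x_1,x_2,\xi,\eta)=-\ell(x_1,x_2,\eta,\xi)=t_2-t_1,\\
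\ell(x_0,x_1,x_2,\eta)-\ell(x_0,x_1,x_2,\xi)=t_1-t_0.
\end{gather*}
Hence $\Sigma c=-\det(t_1-t_0,t_2-t_1)$, which is pulled back from a nonzero multiple of the area cocycle of $A$. By Proposition \ref{prop MA} below, $c$ generates $H^4_{m,\nalt}(G\curvearrowright G/P)$.
\end{exm}

\section{The bicomplex of measurable functions}

Let $L$ be a Lie group acting smoothly on manifolds $Y$ and $Z$. All manifolds are second countable and carry their Lebesgue measure class. A measurable map is \emph{nonsingular} if preimages of null sets are null. We use the augmented cocomplex
$$C^p(Z)=L^0(Z^{p+1})\quad(p\geq-1),\qquad C^{-1}(Z)=\R.$$
The augmentation kills the cohomology of $C(Z)^L$ in degree $0$, creates none in degree $-1$, and changes nothing in positive degrees. We mark this reduced cohomology with a tilde, and regard $C^{-1}(Z)$ as alternating.

We write $Y\rightsquigarrow Z$ if there is a measurable family $(\mu_y)_{y\in Y}$ of absolutely continuous probability measures on $Z$ such that $\mu_{ly}=l\mu_y$ for every $l\in L$ and almost every $y$. This holds whenever there is an equivariant measurable map $\theta:Y\to L$, since we can translate a fixed measure by $\theta(y)$.

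\begin{lem}\label{lem key}
If $Y\rightsquigarrow Z$, then the sequence
$$0\longrightarrow L^0(Y)^L\longrightarrow L^0(Y\times Z)^L\longrightarrow L^0(Y\times Z^2)^L\longrightarrow\cdots,$$
with the homogeneous differential in the $Z$-variables, is exact.
\end{lem}

\begin{proof}
Exactness at $L^0(Y)^L$ is clear. Let $c\in L^0(Y\times Z^n)^L$ be a cocycle, with $n\geq1$. We omit the variable $y$, write $\mu$ for $\mu_y$, and put $\delta=1/(2^n n(n+1))$.

\emph{The weight.} For $\sigma\in Z^n$ let $u(\sigma)=|c(\sigma)|$. For shorter tuples $\tau$, down to the empty one, define recursively
$$u(\tau)=\min\big\{t\geq0:\ \mu\{z:u(z,\tau)>t\}\leq\delta\big\}.$$
For a tuple $\sigma$ of length at most $n$, let $F(\sigma)$ be the maximum of $u$ over all subtuples of $\sigma$, including $\sigma$ and the empty tuple. These functions are finite and measurable. As $\mu_y$ is absolutely continuous and equivariant, their classes depend only on the class of $c$ and are $L$-invariant. For $\tau\in Z^{n-1}$ put
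$$S(\tau)=\{z\in Z:F(z,\tau)\leq F(\tau)\}.$$
If $z\notin S(\tau)$, then $u(z,\tau')>u(\tau')$ for one of the $2^{n-1}$ subtuples $\tau'$ of $\tau$. Therefore
\begin{equation}\label{eq small}
\mu(Z\setminus S(\tau))\leq2^{n-1}\delta.
\end{equation}

\emph{The truncated average.} For an invariant cocycle $f$ with $|f|\leq F$, set
$$hf(\tau)=\int_{S(\tau)}f(z,\tau)\,d\mu(z).$$
This is an invariant function and $|hf|\leq F$. We claim that
\begin{equation}\label{eq half}
|f-dhf|\leq F/2.
\end{equation}
Let $\sigma\in Z^n$ have faces $\sigma_0,\dots,\sigma_{n-1}$, and let $S=\bigcap_iS(\sigma_i)$. For almost every $(y,\sigma)$, the cocycle relation $f(\sigma)=\sum_i(-1)^if(z,\sigma_i)$ holds for $\mu$-almost every $z$. Integrating it over $S$ gives
$$f(\sigma)-dhf(\sigma)=\mu(Z\setminus S)f(\sigma)-\sum_{i=0}^{n-1}(-1)^i\int_{S(\sigma_i)\setminus S}f(z,\sigma_i)\,d\mu(z).$$
On $S(\sigma_i)$ we have $|f(z,\sigma_i)|\leq F(z,\sigma_i)\leq F(\sigma_i)\leq F(\sigma)$. So each of the $n+1$ terms on the right has absolute value at most $\mu(Z\setminus S)F(\sigma)$. By \eqref{eq small}, $\mu(Z\setminus S)\leq n2^{n-1}\delta=1/(2(n+1))$, which proves \eqref{eq half}.

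\emph{Iteration.} Put $c_0=c$ and $c_{k+1}=c_k-dhc_k$, keeping $F$ and $h$ fixed. By \eqref{eq half} and linearity, the $c_k$ are invariant cocycles with $|c_k|\leq2^{-k}F$. The series $\sum_khc_k$ thus converges almost everywhere to an invariant primitive of $c$, bounded in absolute value by $2F$.
\end{proof}

Now consider the bicomplex
$$J^{a,b}=L^0(Y^a\times Z^b)^L\qquad(a,b\geq0).$$
Let $J=J(Y,Z)$ be its total complex, with $J^{a,b}$ in degree $a+b-1$ and differential $d_Y+(-1)^ad_Z$. The projections onto $b=0$ and onto $a=0$ are surjective chain maps
$$r_Y:J\longrightarrow C(Y)^L,\qquad r_Z:J\longrightarrow C(Z)^L.$$
An equivariant nonsingular map $\pi:Y\to Z$ defines a chain map $j:C(Z)^L\to J$ with components
$$(jc)(y_1,\dots,y_a;z_1,\dots,z_b)=c(\pi y_1,\dots,\pi y_a,z_1,\dots,z_b).$$
It satisfies $r_Zj=\mathrm{id}$ and $r_Yj=\pi^*$. We shall use the elementary fact that a first quadrant bicomplex which is exact in one direction has an acyclic total complex.

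\begin{prop}\label{prop join}
If $Y\rightsquigarrow Z$, then $r_Z$ is a quasi-isomorphism and $j$ induces its inverse. If also $Z\rightsquigarrow Y$, then $\pi^*:C(Z)^L\to C(Y)^L$ induces an isomorphism in cohomology that does not depend on $\pi$.
\end{prop}

\begin{proof}
The kernel of $r_Z$ is the part of $J$ with $a\geq1$. For such $a$ we have $Y^a\rightsquigarrow Z$, using the first coordinate, so this kernel is acyclic by Lemma \ref{lem key}. In the second case $r_Y$ is a quasi-isomorphism by symmetry, and $\pi^*=r_Yr_Z^{-1}$ in cohomology.
\end{proof}

We return to the group $G$, and write $B=G/P$, $\xi=P$ and $\eta=w_0P$. By the Bruhat decomposition \cite[Chapter VII]{Knapp}, the map $n\mapsto n\eta$ identifies $N$ with an open subset of $B$ of full measure. The pair $(\xi,\eta)$ has stabilizer $MA$, and its orbit is open and of full measure in $B^2$. Fix an absolutely continuous probability measure $\lambda$ on $G$ that is left invariant under the compact group $M$.

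\begin{prop}\label{prop triples}
For the action of $G$, we have $B^b\rightsquigarrow G$ for all $b\geq3$.
\end{prop}

\begin{proof}
We may assume $b=3$. Almost every triple has the form $(g\xi,g\eta,gn\eta)$, where $(g,n)\in G\times N$ is unique up to replacement by $(gl^{-1},lnl^{-1})$ with $l\in MA$. Let $n_\alpha$ be the component of $\log n$ in the root space of a simple root $\alpha$. It is nonzero for almost every $n$. Choose an $M$-invariant norm on the Lie algebra of $G$. The simple roots form a basis of $\mathfrak a^*$, so the equations
$$\alpha(\log\beta(n))=\log\|n_\alpha\|\qquad(\alpha\text{ simple})$$
define an element $\beta(n)\in A$. For $l=ma\in MA$ we have $\beta(lnl^{-1})=a\beta(n)$. Since $M$ centralizes $A$ and fixes $\lambda$, the measure $g\beta(n)\lambda$ depends only on the triple. It is equivariant by construction.
\end{proof}

\section{Proof of Theorems \ref{thm nalt} and \ref{thm alt}}

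Write $E=C(G)$, with $G$ acting by left translation. We first identify the cohomology of $E^{MA}$, on which $N_K(A)$ acts. Let $MA$ act on $A$ through the projection $MA\to A$. There are $MA$-equivariant nonsingular maps $\rho:G\to A$, for instance $\rho(nak)=a$.

\begin{prop}\label{prop MA}
All such maps $\rho$ induce the same isomorphism $\Hr^*_m(A)\cong H^*(E^{MA})$. Under it, conjugation by $w\in N_K(A)$ corresponds to translation by $w$.
\end{prop}

\begin{proof}
For $L=MA$ we have $G\rightsquigarrow A$, by translating a fixed measure on $A$ by $\rho(g)$. We also have $A\rightsquigarrow G$, by $a\mapsto a\lambda$. Proposition \ref{prop join} gives the first claim. For the second, note that $\rho_w(g)=w\rho(w^{-1}g)w^{-1}$ is another such map, and that $w(\rho^*f)=\rho_w^*(wf)$ for $f\in C(A)^A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nalt}]
Take $L=G$ and $J=J(G,B)$, and let $\pi:G\to B$ be the projection. Alternation in the $B$-variables splits $J$ as $J_{\alt}\oplus J_{\nalt}$, compatibly with $r_B$. Since $G\rightsquigarrow B$, the map $r_B$ is a quasi-isomorphism, with inverse induced by $j$.

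The part of $J$ with $b\geq3$ is a subcomplex. It is exact in the $G$-variables by Proposition \ref{prop triples} and Lemma \ref{lem key}, hence acyclic. Let $T=T_{\alt}\oplus T_{\nalt}$ be the quotient of $J$ by this subcomplex. Then $j$, followed by the projection onto $T_\varepsilon$, induces an isomorphism
\begin{equation}\label{eq T}
\Hr^p_{m,\varepsilon}(G\curvearrowright B)\cong H^p(T_\varepsilon),\qquad\varepsilon\in\{\alt,\nalt\}.
\end{equation}

It remains to write down $T$. For a closed subgroup $Q<G$, the formula
\begin{equation}\label{eq induction}
\Phi(y,gQ)=f(g^{-1}y)
\end{equation}
identifies $\Phi\in L^0(G^a\times G/Q)^G$ with $f\in L^0(G^a)^Q$. Indeed, the class of $\Phi(gy,gQ)$ is invariant under left translation of $g$, so by Fubini's theorem it depends on $y$ alone. Using the base points $\xi$ and $(\xi,\eta)$, we find that the columns $b=0,1,2$ of $J$ and the maps $d_B$ between them are
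$$E^G\xrightarrow{\ \text{inclusion}\ }E^P\xrightarrow{\ w_0-1\ }E^{MA}.$$
Since $w_0$ exchanges $\xi$ and $\eta$, the transposition of the two $B$-variables acts on $E^{MA}$ as $w_0$. Let $E_\pm$ be the $\pm1$-eigenspaces of this involution. Functions of at most one $B$-variable are alternating, so
\begin{equation}\label{eq columns}
T^p_{\nalt}=E_+^{p-2},\qquad T^p_{\alt}=(E^p)^G\oplus(E^{p-1})^P\oplus E_-^{p-2}.
\end{equation}
By \eqref{eq T} and Proposition \ref{prop MA},
$$\Hr^p_{m,\nalt}(G\curvearrowright B)\cong H^{p-2}(E_+)\cong\Hr^{p-2}_m(A)^{w_0},$$
which is the theorem. The projection of $jc$ onto $T_{\nalt}$ is $\frac12\Sigma c$, which justifies \eqref{eq sigma}.
\end{proof}

For the alternating part we must also understand $E^P$ and $E^G$. We use two standard facts about a Lie group $L$ with finitely many components and a maximal compact subgroup $U<L$.
\begin{itemize}
\item The inclusion of continuous cochains induces an isomorphism from the continuous real cohomology $H^*_c(L)$ to $H^*_m(L)$ \cite[Theorem A]{AM}. A proof is given in Section \ref{sec AM}.
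\item (Van Est's theorem; see \cite[Chapter III, \S7]{Guichardet}.) The group $H^*_c(L)$ is the cohomology of the $L$-invariant differential forms on $L/U$, naturally with respect to homomorphisms of pairs $(L,U)$.
\end{itemize}
In particular $H^*_m(A)\cong\bigwedge^*\mathfrak a^*$, compatibly with the Weyl group action. The next proposition corresponds to \cite[Proposition 3.1 and Corollary 3.2]{Monod}. Its proof uses the same two observations, namely the absence of zero weights in $\mathfrak n=\mathrm{Lie}(N)$ and Steinberg's argument on reflections.

\begin{prop}\label{prop P}
The inclusion $E^P\subset E^{MA}$ is a quasi-isomorphism, and the inclusion $E^G\subset E^P$ induces zero in cohomology.
\end{prop}

\begin{proof}
A Borel section $s$ of $G\to P\backslash G$ gives a $P$-equivariant nonsingular map $\theta:G\to P$, namely $\theta(g)=g\,s(Pg)^{-1}$. Let $q:P\to A$ be the quotient homomorphism and consider
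$$C(A)^A\xrightarrow{\ q^*\ }C(P)^P\xrightarrow{\ \theta^*\ }E^P\subset E^{MA}.$$
The map $\theta^*$ is a quasi-isomorphism by Proposition \ref{prop join}, and the whole composition is one by Proposition \ref{prop MA}. For the first claim it thus suffices to show that $q^*$ is one.

By the two facts above, $q^*$ corresponds to the inclusion of $\bigwedge\mathfrak a^*$ in the complex $(\bigwedge(\mathfrak a\oplus\mathfrak n)^*)^M$ of invariant forms on $P/M$. Choose $v\in\mathfrak a$ on which all positive roots are positive. The Lie derivative $d\iota_v+\iota_vd$ is diagonalizable on this complex, and its kernel is $\bigwedge\mathfrak a^*$. The other eigenspaces are acyclic, since a multiple of $\iota_v$ contracts each of them. This proves the first claim.

The image of $H^p(E^G)$ in $H^p(E^{MA})$ is fixed by $N_K(A)$. For the second claim it therefore suffices to show that a Weyl group invariant form $\omega\in\bigwedge^p\mathfrak a^*$ vanishes if $p\geq1$. Let $v$ be a coroot, and let $v_2,\dots,v_p$ lie in the hyperplane fixed by the corresponding reflection. The reflection changes the sign of $\omega(v,v_2,\dots,v_p)$, so this number is zero. Hence $\iota_v\omega=0$. The coroots span $\mathfrak a$, so $\omega=0$.
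\end{proof}

\begin{proof}[Proof of Theorem \ref{thm alt}]
Let $T'$ be the kernel of $r_G:T_{\alt}\to E^G$, that is, the sum of the last two terms in \eqref{eq columns}. Its subcomplex $E_-$ yields the exact sequence
$$H^{p-2}(E^P)\to H^{p-2}(E_-)\to H^p(T')\to H^{p-1}(E^P)\to H^{p-1}(E_-).$$
By Propositions \ref{prop MA} and \ref{prop P}, each outer arrow is, up to sign, the map $w_0-1$ from $\Hr^*_m(A)$ to the $(-1)$-eigenspace of $w_0$. This map is onto and its kernel is $\Hr^*_m(A)^{w_0}$. Hence $H^p(T')$ injects into $H^{p-1}(E^P)$, and
$$H^p(T')\cong\Hr^{p-1}_m(A)^{w_0}.$$

Now take the long exact sequence of $0\to T'\to T_{\alt}\to E^G\to0$. The connecting map $H^p(E^G)\to H^{p+1}(T')$, followed by the injection into $H^p(E^P)$, is induced up to sign by $E^G\subset E^P$. It is therefore zero by Proposition \ref{prop P}. Using \eqref{eq T} and $r_Gj=\pi^*$, we obtain the exact sequence
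$$0\longrightarrow\Hr^{p-1}_m(A)^{w_0}\longrightarrow\Hr^p_{m,\alt}(G\curvearrowright B)\xrightarrow{\ ev\ }\Hr^p_m(G)\longrightarrow0.$$
For $p\geq2$ the tildes can be dropped.
\end{proof}

Since $r_G$ vanishes on $J_{\nalt}$, the map $ev$ vanishes on non-alternating classes. Theorem \ref{thm monod} follows.

\section{Continuous and measurable cochains}\label{sec AM}

We close by proving the case of the Austin--Moore theorem that was used above. As in \cite{AM}, the proof passes through locally bounded cochains.

\begin{prop}
For a Lie group $L$, the inclusion of the continuous cochains in $C(L)^L$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Take $Y=Z=L$. Fix a probability measure $\mu$ on $L$ with continuous, compactly supported density, and put $\mu_l=l\mu$. Call $f\in L^0(Y^a\times Z^b)$ \emph{tame} if, for each compact $\Omega\subset Y^a$, the function
$$f_\Omega(z)=\operatorname*{ess\,sup}_{y\in\Omega}|f(y,z)|$$
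is finite almost everywhere. The tame elements form a subcomplex $J'$ of $J(Y,Z)$. Its part with $a=0$ is $C(L)^L$, and its part with $b=0$ is the complex $C_{\mathrm{lb}}$ of invariant, locally essentially bounded cochains.

For $b\geq1$, the bicomplex $J'$ is exact in the $Y$-variables: integrating the first of them against $\mu_{z_1}$ is a contraction. For $a\geq1$, it is exact in the $Z$-variables, because Lemma \ref{lem key}, applied with the measures $\mu_{y_1}$, gives tame cocycles tame primitives. To see this, note that the measures $\mu_{y_1}$ with $y\in\Omega$ are all dominated by one finite absolutely continuous measure $\nu$. If $u$ is tame on tuples of length $k+1$, then for almost every $\tau$ of length $k$ there is a $t$ with $\nu\{z:u_\Omega(z,\tau)>t\}\leq\delta$, and then $u_\Omega(\tau)\leq t$. By descending induction $u$ is tame in all lengths. So is the bound $2F$ for the primitive.

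Thus $r_Y$ and $r_Z$ are quasi-isomorphisms on $J'$, as they are on $J(Y,Z)$. Using $r_Z$, we see that $J'\subset J(Y,Z)$ is a quasi-isomorphism. Using $r_Y$, we conclude that $C_{\mathrm{lb}}\subset C(L)^L$ is one too.

Finally, the chain map
$$\kappa f(l_0,\dots,l_p)=\int f(l_0z_0,\dots,l_pz_p)\,d\mu(z_0)\cdots d\mu(z_p)$$
takes $C_{\mathrm{lb}}$ to continuous cochains. It is homotopic to the identity through the usual prism operator
$$f\longmapsto\sum_{i=0}^{p-1}(-1)^i\int f(l_0,\dots,l_i,l_iz_i,\dots,l_{p-1}z_{p-1})\,d\mu(z_i)\cdots d\mu(z_{p-1}),$$
which preserves both local boundedness and continuity. So the inclusion of the continuous cochains in $C_{\mathrm{lb}}$ is a homotopy equivalence.
\end{proof}

\end{document}
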